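\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,url}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\DA}{{\rm DA}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}

\title{On Chern monomials and isotropic divisors in the Chow ring of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an isotropic line bundle on a projective hyper-K\"ahler $2n$-fold. Voisin conjectured that $L^{n-r}c_I=0$ in the rational Chow ring for every Chern monomial $c_I$ of degree $>2r$, and proved this for individual Chern classes when $L$ is Lagrangian. We prove it for all monomials of positive degree $\geq 3r$, in any deformation type. This settles the conjecture for $r\leq2$, including the relation $L^{n-1}c_2^2=0$, and in dimension at most $8$. We also show that her stronger conjecture on the support of Chern monomials holds for individual Chern classes and fails for $c_2^2$.
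\end{abstract}

\section{Introduction}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, with Beauville--Bogomolov form $q$. Chow groups are taken with $\Q$-coefficients, and the degree of a monomial $c_I$ in the Chern classes of $X$ is its codimension, which we may assume to be even. Beauville \cite{beauspli} and Voisin \cite{voisinpamq} conjectured that the subalgebra of $\CH(X)$ generated by divisors and Chern classes injects into cohomology. The evidence comes mostly from particular families (see \cite{voisinpamq}, \cite{fu}, \cite{mn}). Some cohomological relations, however, hold on every $X$, and in \cite[Conjecture 1.5]{voisin} Voisin singled out the following case.

\begin{conj}\label{conjvan} If $q(L)=0$ and $c_I$ has degree $p>2r\geq0$, then $L^{n-r}c_I=0$ in $\CH(X)$.
\end{conj}

Suppose that $L$ comes from the base of a Lagrangian fibration $f:X\rightarrow B$. We say that a class is \emph{supported over} a closed subset $S\subset B$ if it vanishes on $X\setminus f^{-1}(S)$. In this situation Conjecture \ref{conjvan} would follow from the next one \cite[Conjecture 1.6]{voisin}.

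\begin{conj}\label{conjsupp} A Chern monomial of degree $2j$ is supported over a closed subset of codimension $j$ of $B$.
\end{conj}

The main theorem of \cite{voisin} is Conjecture \ref{conjvan} for such an $L$, when $c_I$ is a single Chern class. The case $r=0$ is elementary. The first relation involving a product is then $L^{n-1}c_2^2=0$. It is proved in \cite{voisin} for the tenfolds of Laza, Sacc\`a and Voisin, using the special geometry of their discriminant. Our main result applies to arbitrary products and arbitrary $X$.

\begin{theo}\label{theomain} Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, let $L$ be a line bundle with $q(L)=0$, and let $0\leq r\leq n$. For every Chern monomial $c_I$ of positive degree $p\geq 3r$,
$$L^{n-r}c_I=0\quad\text{in }\CH(X).$$
\end{theo}

\begin{coro}\label{coromain} Conjecture \ref{conjvan} holds for $r\leq2$ and any $n$. In particular
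$$L^{n-1}c_2^2=0,\qquad L^{n-2}c_2^3=L^{n-2}c_2c_4=0.$$
It holds for all $r$ if $\dim X\leq8$.
\end{coro}

Indeed, for $r\leq 2$ an even integer $p>2r$ is at least $3r$. For $r\geq3$ the cycle has codimension at least $n+5$, which exceeds $2n$ if $n\leq4$.

We do not prove all of Conjecture \ref{conjvan}: products of degree $2r<p<3r$ are not covered. The first case left out is that of the zero-cycles $L^2c_I$ on a tenfold. Remark \ref{remagap} identifies the missing statement.

Theorem \ref{theomain} is deduced in Section \ref{secriess} from the following result, by means of Riess' correspondences, a theorem of Voisin on the Lefschetz standard conjecture, and the recent proofs of the SYZ conjecture \cite{em}, \cite{oaisyz} and of the conjecture that $B\cong\PP^n$ \cite{oaibase}.

\begin{theo}\label{theofib} Let $f:X\rightarrow\PP^n$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold satisfying the Lefschetz standard conjecture in degree $2$. Then the conclusion of Theorem \ref{theomain} holds for $L=f^*\mathcal{O}(1)$.
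\end{theo}

No assumption is made on the singular fibers. To explain the proof, let $m=n-r$, let $H$ be ample, and imagine that $X$ has a fiberwise translation of infinite order. Its logarithm is a derivation $\delta$ of $\CH(X)$ which kills $L$ and the Chern classes, and $\delta^2H$ is a nonzero multiple of $L$. Thus $L^mc_I$ is proportional to $\delta^{2m}(H^mc_I)$. On the other hand, the theorems of Bloch \cite{bloch} and Beauville \cite{beauab} on abelian varieties suggest that high powers of $\delta$ kill cycles of small dimension.

In general there is no such translation. We use instead the transcendental part of $H^2(X)$, which behaves as a space of ``virtual sections'' of the group scheme constructed by de Cataldo, Kim and Schnell \cite{dcks}. In cohomology the resulting derivations are the familiar nilpotent operators of the Looijenga--Lunts--Verbitsky algebra \cite{ll}. Individually they need not be algebraic, but we lift the sum of their squares to Chow groups (Sections \ref{secgroup} and \ref{secvirtual}). The vanishing on small cycles is proved in Section \ref{secvanishing}. Actual sections were used to obtain relations between divisors in \cite{voisintorsion}. Motivic lifts of related operators are studied in \cite{bmsy}.

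In Section \ref{secsupport} we turn to Conjecture \ref{conjsupp}.

\begin{theo}\label{theosupp}
(i) For any Lagrangian fibration $f:X\rightarrow B$ of a projective hyper-K\"ahler manifold, $c_{2j}(X)$ is supported over a closed subset of codimension $\geq j$.

(ii) Let $X\rightarrow\PP^5$ be a Beauville--Mukai system associated with the polarization of a very general $K3$ surface of degree $8$. Then $c_2(X)^2$ is not supported over any closed subset of codimension $2$. Hence Conjecture \ref{conjsupp} is false.
\end{theo}

Part (i) removes the hypothesis on the rank strata from \cite[Theorem 1.16]{voisin}. Part (ii) shows that the relation $L^{n-1}c_2^2=0$ cannot be obtained by a support argument.

\section{The group scheme and its action on Chow groups}\label{secgroup}

\subsection{Motives of commutative groups}
For $S$ of finite type over $\C$, let $\DA(S)$ be the category of \'etale motives with rational coefficients, with its six operations \cite{cd} and its Betti realization $R$ \cite{ayoub}. We write $\one$ for the unit, $N\langle k\rangle=N(k)[2k]$, and $M_S(Y)$ for the homological motive of a smooth $S$-scheme $Y$. We omit $S$ when it is ${\rm Spec}\,\C$.

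For $\rho:Y\rightarrow{\rm Spec}\,\C$ one has $\Hom(\one\langle k\rangle,\rho^!\one)=\CH_k(Y)$. If $Y$ is smooth, then $\Hom(M(Y),\one\langle k\rangle)=\CH^k(Y)$, and $\Hom(M(Y),\one(1)[k])$ is $\mathcal{O}^*(Y)_\Q$ for $k=1$, $\Pic(Y)_\Q$ for $k=2$, and zero otherwise. For smooth $Y$ we also have
\begin{equation}\label{eqsuslin}
\Hom(\one,M(Y)(k)[k+e])=0\qquad(k\geq0,\ e>0),
\end{equation}
because $M(Y)(k)[k]$ is a summand of $M(Y\times\G_m^k)$ and Suslin homology vanishes in negative degrees.

\begin{theo}[Ancona, Huber, Pepin Lehalleur \cite{ahp}]\label{theoahp}
Let $G\rightarrow S$ be a smooth commutative group scheme, or group algebraic space, of finite type with connected fibers. Let $M_1(G)$ be the motive defined by the sheaf $G\otimes\Q$. It is constructible, exact in $G$, and compatible with base change. There is a finite decomposition
$$M_S(G)=\bigoplus_{j\geq0}\h_j(G),\qquad \h_j(G)\cong{\rm Sym}^jM_1(G),$$
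natural in $G$ and $S$ and compatible with the Hopf algebra structures. Multiplication by an integer $N$ acts on $\h_j(G)$ as $N^j$.
\end{theo}

Morphisms to or from $M_S(G)$ that factor through $\h_j(G)$ are said to have \emph{weight} $j$. Weights add under the Pontryagin product of morphisms $\one\rightarrow M_S(G)$, and under the intersection product of cycle classes. The realization of $M_1(G)$ is $\Gamma[1]$, where $\Gamma$ is a sheaf with stalks $H_1(G_s)$.

\subsection{Translation operators}
Until the end of Section \ref{secvanishing}, $f:X\rightarrow B=\PP^n$ is as in Theorem \ref{theofib}, $\sigma$ is the symplectic form, $H$ is a very ample divisor class, and $\Delta\subset B$ is the set of critical values of $f$. The morphism $f$ is flat \cite{matsuequi}. We take for $P$ the neutral component of the group in the next statement, which combines Theorem A and Section 3.1 of \cite{dcks}.

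\begin{theo}[de Cataldo, Kim, Schnell]\label{theodcks}
There is a smooth, separated, commutative group scheme $P\rightarrow B$ of finite type, with connected fibers of dimension $n$, and an action $a:P\times_BX\rightarrow X$ over $B$ which is faithful on every scheme-theoretic fiber. Its Lie algebra is $\Omega_B$, acting by Hamiltonian vector fields.
\end{theo}

Over $B\setminus\Delta$, $P$ is an abelian scheme and $X$ is a $P$-torsor. Let ${\rm pr}:P\times_BX\rightarrow X$ be the projection.

\begin{lemm}\label{legroup}
(i) If $b\in\Delta$, then $P_b$ is not an abelian variety.

(ii) If $\gamma$ is a polynomial in $L$ and the Chern classes of $X$, then $a^*\gamma={\rm pr}^*\gamma$.

(iii) One has $a^*H={\rm pr}^*H+\ell+\vartheta$, where $\ell$ has weight $1$ and $\vartheta$ is pulled back from a class of weight $2$ in $\CH^1(P)$.
\end{lemm}
\begin{proof}
(i) Some nonzero element of $\Omega_{B,b}$ gives a vector field vanishing at a critical point of $f$ in $X_b$. If $P_b$ were an abelian variety, this point would be fixed by a nonzero abelian subvariety $A$. Since $A$ has only trivial linear representations, it acts trivially on the local ring of $X_b$ at any fixed point. The fixed subscheme is therefore open and closed in the connected scheme $X_b$. This contradicts faithfulness.

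(ii) The claim is clear for $L$. The morphisms $a$ and ${\rm pr}$ differ by the automorphism $(s,x)\mapsto(s,sx)$. Both are thus smooth, and both have the pull-back of $T_{P/B}$ as relative tangent bundle. Hence $a^*T_X$ and ${\rm pr}^*T_X$ have the same class in $K$-theory.

(iii) The fibers of ${\rm pr}$ are smooth and irreducible, so its vertical divisors come from $X$. Divisor classes of positive weight thus inject into the rational Picard group of its generic fiber, which is an abelian variety. There only the weights $1$ and $2$ occur, and a class of weight $2$ is determined by its geometric N\'eron--Severi class. For $a^*H$, this class is the polarization that $H$ defines on the generic fiber of $P\rightarrow B$, so it comes from $\CH^1(P)$. The component of weight $0$ is found by restricting to the zero section.
\end{proof}

We have $\CH^k(P\times_BX)=\Hom(M_B(P),f_*\one\langle k\rangle)$. A morphism $\nu:\one\rightarrow M_B(P)$ in $\DA(B)$ therefore defines an operator
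$$T_\nu:\CH^k(X)\rightarrow\CH^k(X),\qquad T_\nu(x)=(a^*x)\circ\nu.$$
If $\nu$ is a section of $P$, this is pull-back by the corresponding translation. The associativity of the action gives $T_{\nu\nu'}=T_\nu T_{\nu'}$, where $\nu\nu'$ is the Pontryagin product. In particular these operators commute. By Lemma \ref{legroup}(ii),
\begin{equation}\label{eqlinear}
T_\nu(\gamma x)=\gamma\,T_\nu(x)
\end{equation}
for every polynomial $\gamma$ in $L$ and the Chern classes. If $\nu$ has weight $2m$, it sees only the component $\vartheta^m$ of $(a^*H)^m$, so
\begin{equation}\label{eqheight}
T_\nu(H^m)=f^*(\vartheta^m\circ\nu)\in f^*\CH^m(\PP^n)=\Q L^m.
\end{equation}

The same definitions make sense in complex cohomology, for morphisms $u:\C_B\rightarrow RM_B(P)$, and are compatible with realization. If $u$ has weight $1$, it is primitive for the coproduct. Then $T_u$ is a degree-preserving derivation of $H^*(X,\C)$, which is nilpotent since the weights are bounded.

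\section{Virtual sections}\label{secvirtual}
This section is devoted to the following statement. We assume $n\geq2$, Theorem \ref{theofib} being elementary for $n=1$.

\begin{prop}\label{propkappa} There is a morphism $\kappa:\one\rightarrow\h_2(P)$ such that, for $1\leq m\leq n$, one has $T_{\kappa^m}(H^m)=\lambda_mL^m$ in $\CH^m(X)$ with $\lambda_m\in\Q^*$.
\end{prop}

A point of $X$, a basis of $\NS(X)_\Q$ and a dual family of $1$-cycles give a decomposition
$$M(X)=\one\oplus\one\langle1\rangle^{\oplus\rho(X)}\oplus t.$$
We have $H_0(t)=H_1(t)=0$, and $H_2(t)$ is the annihilator of $\NS(X)$ in $H_2(X)$. It is dual to the transcendental cohomology $H^2_{\rm tr}(X)$. Let $t_B$ be the pull-back of $t$ to $B$. We are going to construct a morphism $t_B\langle-1\rangle\rightarrow M_1(P)$, passing through the Jacobian of a family of curves.

\begin{lemm}\label{leartin} Let $N\in\DA(B)$ be constructible, and suppose that each geometric stalk of $N$ is a sum of copies of $\one$. Then $\Hom(t_B,N(1)[k])=0$ for all $k$.
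\end{lemm}
\begin{proof}
The motives satisfying the conclusion form a thick subcategory $\mathcal{T}$. Let $g:Y\rightarrow B$ be a morphism with $Y$ smooth and connected. We have $\mathcal{O}^*(X\times Y)=\mathcal{O}^*(Y)$ and, as $H^1(X,\mathcal{O}_X)=0$, $\Pic(X\times Y)=\Pic(X)\oplus\Pic(Y)$. These groups are accounted for by the first two summands of $M(X)$. Hence $\Hom(t\otimes M(Y),\one(1)[k])=0$ for all $k$, that is, $g_*\one\in\mathcal{T}$.

By resolution of singularities and cdh descent, $g_*\one\in\mathcal{T}$ for singular $Y$ as well. By compactification and localization, $g_!\one\in\mathcal{T}$ for every separated $g$ of finite type. Finally, by continuity, $B$ has a stratification such that $N$ becomes a sum of copies of $\one$ on a finite \'etale cover of each stratum. Thus $N$ is an iterated extension of summands of sums of motives $g_!\one$.
\end{proof}

Let $\mathcal{C}\subset X$ be a general complete intersection of $n-1$ hypersurfaces in $|dH|$, with $d>n$. It is smooth. Containing a given positive-dimensional component of a fiber imposes at least $d+1$ conditions on a hypersurface, so all fibers of $\pi:\mathcal{C}\rightarrow B$ are curves. Hence $\pi$ is flat, with connected fibers. By \cite[Proposition 7.6]{kollar}, $R^1\pi_*\omega_{\mathcal{C}/B}\cong\mathcal{O}_B$. By duality, $h^0(\mathcal{O}_{\mathcal{C}_b})=1$ for all $b$, and $R^1\pi_*\mathcal{O}_{\mathcal{C}}$ is locally free and dual to $\pi_*\omega_{\mathcal{C}/B}$.

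It follows that $J=\Pic^0_{\mathcal{C}/B}$ is a smooth group algebraic space of finite type with connected fibers \cite[Sections 8.3, 8.4, 9.2]{blr}. It parameterizes line bundles of degree zero on every component of a fiber. One more hypersurface section gives a finite flat multisection of $\pi$, so a Poincar\'e class exists on $J\times_B\mathcal{C}$ with rational coefficients. Its component of weight $1$, together with the unit of adjunction, defines
\begin{equation}\label{eqcurve}
\one\langle1\rangle\oplus M_1(J)\longrightarrow\pi_*\one\langle1\rangle.
\end{equation}

\begin{lemm}\label{lecone} The cone $N$ of (\ref{eqcurve}) satisfies the hypotheses of Lemma \ref{leartin}.
\end{lemm}
\begin{proof}
The cone is constructible and its formation commutes with base change. We may thus consider a single connected proper curve $C$ over an algebraically closed field, which is abstractly isomorphic to $\C$. By descent from the normalization of $C_{\rm red}$, the motive $\pi_*\one\langle1\rangle$ belongs to the derived category of $1$-motives up to isogeny, and so does $N$. On this category the Hodge realization is exact and conservative \cite{bvk}. The realization of (\ref{eqcurve}) identifies the two summands with $H^0(C)$ and $H^1(C)$. So the realization of $N$ is $H^2(C,\Q(1))$, which has Hodge weight $0$ and sits in degree $0$. Therefore $N$ is a lattice, that is, a sum of copies of $\one$.
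\end{proof}

Let $B^0\subset B$ be the open set over which $f$ and $\pi$ are smooth. Over $B^0$, the inclusion $\mathcal{C}\subset X$ induces a homomorphism of Albanese schemes $\phi:J\rightarrow P$.

\begin{lemm}\label{lephi} The homomorphism $\phi$ extends over $B$.
\end{lemm}
\begin{proof}
The differential $\psi:R^1\pi_*\mathcal{O}_{\mathcal{C}}\rightarrow\Omega_B$ of $\phi$ is, up to a constant, dual to the map $T_B\rightarrow\pi_*\omega_{\mathcal{C}/B}$ that contracts $\sigma$ with a tangent vector. After tensoring with $\omega_B$, the latter becomes, up to sign,
$$\Omega_B^{n-1}\rightarrow\pi_*\omega_{\mathcal{C}},\qquad\beta\mapsto(\sigma\wedge f^*\beta)_{|\mathcal{C}}.$$
Thus $\psi$ is regular on all of $B$.

Let $U\rightarrow J$ be an \'etale chart. Locally on $U$ in the Euclidean topology, the corresponding line bundle on $\mathcal{C}_U$ is topologically trivial. It is then the exponential of a section $w$ of the pull-back of $R^1\pi_*\mathcal{O}_{\mathcal{C}}$. The holomorphic map $\exp_P(\psi(w))$ agrees with $\phi$ over $B^0$. So the rational map $U\dashrightarrow P$ extends holomorphically, and is therefore a morphism. Since $P$ is separated, these extensions descend to a homomorphism $J\rightarrow P$.
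\end{proof}

We now use the Lefschetz standard conjecture in degree $2$. It provides $Q\in\CH^2(X\times X)$ inducing the inverse of $H^{2n-2}\cup:H^2(X)\rightarrow H^{4n-2}(X)$. View $Q$ as a morphism $M(X)_B\langle-1\rangle\rightarrow f_*\one\langle1\rangle$. Restricting it to $t$ and to $\mathcal{C}$ gives
$$t_B\langle-1\rangle\rightarrow\pi_*\one\langle1\rangle.$$
By Lemmas \ref{leartin} and \ref{lecone}, this morphism lifts through (\ref{eqcurve}). We take the component of a lift in $M_1(J)$ and apply $\phi$. The result is a morphism
$$s:t_B\langle-1\rangle\rightarrow M_1(P).$$
Each $e\in H_2(t)$ thus gives an element $s(e):\C_B\rightarrow RM_1(P)$ of weight $1$.

\begin{lemm}\label{lereal} There is $\lambda\in\Q^*$ such that $T_{s(e)}(H)=\lambda\,Q_*e$ in $H^2(X,\C)$ for all $e\in H_2(t)$.
\end{lemm}
\begin{proof}
Put $X^0=f^{-1}(B^0)$. The class $Q_*e$ is transcendental. It vanishes on the smooth fibers, because $\sigma$ does. The class $T_{s(e)}(H)=\ell\circ s(e)$ also vanishes on these fibers. Both therefore have Leray classes in $H^1(B^0,R^1f_*\C)$. By construction, the Leray class of $T_{s(e)}(H)$ is the image of that of $Q_*e$ under the map of local systems with stalks
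$$H^1(X_b)\rightarrow H^1(\mathcal{C}_b)\cong H_1(J_b)\xrightarrow{\phi}H_1(P_b)\xrightarrow{\ell}H^1(X_b).$$
This map is cap product with $[\mathcal{C}_b]=(dH)^{n-1}$, followed by contraction with $H$. On the abelian variety $X_b$, it is multiplication by a nonzero rational number $\lambda$, independent of $b$.

Set $y=T_{s(e)}(H)-\lambda Q_*e$. Then $y_{|X^0}=f^*y'$ with $y'\in H^2(B^0)$. The class $y'$ is proportional to $f_*(H^ny)_{|B^0}$, so it extends to $B$. Thus $y$ is a combination of $L$ and of divisors contained in $X\setminus X^0$. But $e\mapsto y$ is induced by the cycle $\ell\circ s-\lambda Q\in\CH^2(X\times X)$. It is therefore a morphism of Hodge structures from $H_2(t)$ to $\NS(X)$, up to twist, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkappa}]
The image of $H^{2n-2}$ under the diagonal embedding is a $2$-cycle on $X\times X$. It defines a morphism $\xi:\one\langle2\rangle\rightarrow t\otimes t$. Let $\kappa$ be the composition
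$$\one\xrightarrow{\ \xi\ }t_B\langle-1\rangle\otimes t_B\langle-1\rangle\xrightarrow{s\otimes s}M_1(P)\otimes M_1(P)\longrightarrow\h_2(P),$$
where the last arrow is the Pontryagin product. By (\ref{eqheight}), $T_{\kappa^m}(H^m)=\lambda_mL^m$ for some $\lambda_m\in\Q$. As $L^m$ is not cohomologous to zero, we can compute $\lambda_m$ in cohomology.

Let $D_1,\ldots,D_b$ be a $q$-orthonormal basis of $H^2_{\rm tr}(X,\C)$, and let $e_1,\ldots,e_b$ be the dual basis of $H_2(t)$. The Fujiki relation gives $H^{2n-2}D_i=c\,e_i$ for a constant $c\neq0$. Hence $Q_*e_i=c^{-1}D_i$ and $R\xi=c\sum e_i\otimes e_i$. The operators $\delta_i=T_{s(e_i)}$ are commuting nilpotent derivations. On $H^*(X,\C)$ we have
$$T_\kappa=c\sum_i\delta_i^2,\qquad\delta_iH=\mu D_i\quad\text{with }\mu=\lambda/c\neq0,$$
by Lemma \ref{lereal}.

For $z\in\C^b$, put $\delta_z=\sum z_i\delta_i$. By Lemma \ref{legroup}(iii), $\delta_z^3H=0$ and $\delta_z^2H=\beta(z)L$ for a quadratic form $\beta$. Being nilpotent, $\delta_z$ vanishes on $H^{4n}(X)$. Thus $\int x^{2n-1}\delta_zx=0$ for all $x\in H^2(X)$, and the Fujiki relation shows that $\delta_z$ is skew for $q$. Consequently
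$$\beta(z)\,q(L,H)=-q(\delta_zH,\delta_zH)=-\mu^2\sum z_i^2,$$
where $q(L,H)>0$. The Leibniz rule now gives
$$\delta_z^{2m}(H^m)=\frac{(2m)!}{2^m}\left(\frac{-\mu^2}{q(L,H)}\right)^m\Big(\sum z_i^2\Big)^mL^m.$$
Apply $(\sum\partial^2/\partial z_i^2)^m$ to both sides. The left side becomes $(2m)!\,(\sum\delta_i^2)^m(H^m)$. On the right, $(\sum z_i^2)^m$ becomes $\prod_{k=1}^m2k(2k+b-2)$, which is positive. Hence $\lambda_m\neq0$.
\end{proof}

\section{Proof of Theorem \ref{theofib}}\label{secvanishing}
We first need a relative version of Bloch's theorem \cite{bloch} that, on an abelian variety of dimension $g$, the $(g+1)$-st Pontryagin power of the ideal of zero-cycles of degree $0$ vanishes.

\begin{lemm}\label{lebloch} Let $\rho:U\rightarrow{\rm Spec}\,\C$ be separated of finite type and of dimension $\leq d$. Let $G\rightarrow U$ be a smooth commutative group scheme of finite type, with connected fibers of dimension $g$. If $j>g+d$, then $\Hom(\one,\rho_!\h_j(G))=0$.
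\end{lemm}
\begin{proof}
By localization and induction on the dimension, we may shrink $U$. By a trace argument, we may replace it by a finite \'etale cover. So we assume that $U$ is smooth, affine and connected, of dimension $e\leq d$, and that $G$ is an extension of an abelian scheme $A$ of relative dimension $\alpha$ by $\G_m^k\times\G_a^{k'}$.

We have $M_1(\G_a)=0$ and $M_1(\G_m)=\one(1)[1]$. The usual filtration on the symmetric power of an extension (see \cite[Appendix B]{aeh}) shows that $\h_j(G)$ is an iterated extension of motives
$$\h_{j-\tau}(A)(\tau)[\tau],\qquad0\leq\tau\leq k.$$
Put $c=j-\tau-\alpha$. Then $c\geq j-g>e$. The motive $\h_{\alpha+c}(A)$ is zero if $c>\alpha$. Otherwise it is isomorphic to $\h_{\alpha-c}(A)\langle c\rangle$, by K\"unnemann's hard Lefschetz theorem \cite{kunnemann}. Since $\rho_!M_U(A)=M(A)\langle-e\rangle$, the motive $\rho_!\h_{j-\tau}(A)(\tau)[\tau]$ is a summand of
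$$M(A)(w)[w+c-e],\qquad w=\tau+c-e>0.$$
We conclude by (\ref{eqsuslin}).
\end{proof}

Over the discriminant, the bound improves by one.

\begin{prop}\label{propkill} Let $\nu:\one\rightarrow\h_j(P)$ be a morphism in $\DA(B)$, and let $S\subset\Delta$ be an irreducible closed subset of dimension $d\leq j-n$. Then $T_\nu(x)=0$ for every $x\in\CH^k(X)$ supported over $S$.
\end{prop}
\begin{proof}
Let $i:S\rightarrow B$ be the inclusion and put $F=i^!f_*\one\langle k\rangle$. If $U\subset S$ is open and $Y\rightarrow U$ is smooth of relative dimension $g$, then base change and purity give
$$\Hom(M_U(Y),F_{|U})=\CH_{2n-k+g}(Y\times_BX),$$
compatibly with pull-back by smooth morphisms. The class $a^*x$ comes from a cycle on $P_S\times_BX$, that is, from a morphism $y:M_S(P_S)\rightarrow F$. Moreover $T_\nu(x)$ is the image in $\CH^k(X)$ of $y\circ i^*\nu\in\Hom(\one_S,F)$. We show that this composition is zero.

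Choose a dense open set $v:U\rightarrow S$ over which $P$ is an extension of an abelian scheme $A$ by the product of a torus and a vector group. By Lemma \ref{legroup}(i), $A$ has relative dimension $\alpha<n$. After a finite \'etale cover of $U$, the map $P_U\rightarrow A$ is a composition of $\G_m$-torsors and $\G_a$-torsors. It follows that
$$\CH(A\times_BX)\rightarrow\CH(P_U\times_BX)$$
is surjective. Hence $y_{|U}$ factors through $M_U(A)$. By adjunction, the composition
$$v_!\h_j(P_U)\rightarrow\h_j(P_S)\xrightarrow{\ y\ }F$$
factors through $v_!\h_j(A)$.

The complement $Z=S\setminus U$ is projective, and $j>n+\dim Z$. Lemma \ref{lebloch} gives $\nu_{|Z}=0$, so $i^*\nu$ lifts to $v_!\h_j(P_U)$. Thus $y\circ i^*\nu$ factors through a morphism $\one_S\rightarrow v_!\h_j(A)$. As $S$ is projective, this is an element of $\Hom(\one,\rho_!\h_j(A))$, where $\rho$ is the structure morphism of $U$. This group is zero by Lemma \ref{lebloch}, because $j\geq n+d>\alpha+d$.
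\end{proof}

\begin{proof}[Proof of Theorem \ref{theofib}]
Put $m=n-r$ and $k=2n-m-p$. We may assume $k\geq0$, which forces $m\geq1$. Over $B\setminus\Delta$, the bundle $T_X$ is an extension of $f^*T_B$ by $f^*\Omega_B$. There is thus a rational number $\epsilon$ such that
$$\gamma=c_I-\epsilon L^p$$
is supported over $\Delta$. Since $m+p>n$, we have $L^m\gamma=L^mc_I$.

The class $H^m\gamma$ is a combination of $k$-dimensional subvarieties of $f^{-1}(\Delta)$. Each of them lies over an irreducible closed subset of $\Delta$ of dimension at most $k$. The hypothesis $p\geq3r$ says exactly that $k\leq2m-n$. Proposition \ref{propkill}, applied to $\nu=\kappa^m$, therefore gives $T_{\kappa^m}(H^m\gamma)=0$. On the other hand, by (\ref{eqlinear}) and Proposition \ref{propkappa},
$$T_{\kappa^m}(H^m\gamma)=\lambda_mL^m\gamma=\lambda_mL^mc_I,$$
and $\lambda_m\neq0$.
\end{proof}

\begin{rema}\label{remagap}{\rm The inequality $p>2r$ of Conjecture \ref{conjvan} is equivalent to $k<m$. The whole conjecture would thus follow if $T_{\kappa^m}$ vanished on $\CH_k(X)$ for all $k<m$. We have not been able to prove this.}
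\end{rema}

\section{The support of Chern monomials}\label{secsupport}

\subsection{Individual Chern classes}
The base $B$ is smooth by \cite{oaibase}. We follow the Grassmannian argument of \cite[Section 4]{voisin}. Its hypothesis on the rank strata is replaced by a standard isotropy property from microlocal geometry \cite[Chapter VIII]{ks}.

\begin{proof}[Proof of Theorem \ref{theosupp}(i)]
Let $K\subset X\times_BT^*B$ be the set of pairs $(x,\xi)$ such that $f^*\xi$ vanishes at $x$, and let $\Lambda\subset T^*B$ be its image, a closed cone. The Liouville form pulls back to zero on every smooth locally closed subvariety of $K$. By generic smoothness it vanishes on the smooth locus of $\Lambda$. So $\Lambda$ is isotropic, and $\dim\Lambda\leq n$.

We argue by induction on $j\leq n$, the case $j=0$ being trivial. Put $m=n-j+1$, and let $G\rightarrow B$ be the Grassmann bundle of $m$-dimensional subspaces of $\Omega_B$, with tautological subbundle $\mathcal{S}$. The locus $Z\subset G$ of subspaces containing a nonzero element of $\Lambda$ has dimension at most $(n-1)+(m-1)(n-m)$. As $\dim G=n+m(n-m)$, its codimension is at least $j$.

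On $X\times_B(G\setminus Z)$, the pull-back of $\mathcal{S}$ is an isotropic subbundle of the pull-back of $\Omega_X$. The quotient $\mathcal{S}^\perp/\mathcal{S}$ has rank $2j-2$, so its class $c_{2j}$ vanishes. By the Whitney formula, on this open set
$$c_{2j}(X)=-\sum_{l=1}^js_{2l}\,c_{2j-2l}(X),$$
where $s_{2l}\in\CH^{2l}(G)$ are the components of $(c(\mathcal{S})c(\mathcal{S}^*))^{-1}$. By induction, $c_{2j-2l}(X)$ is supported over a subset of codimension $\geq j-l$ of $B$. We can move $s_{2l}$ so that it meets the inverse image of this subset properly. It follows that the pull-back of $c_{2j}(X)$ to $X\times_BG$ is supported over a closed subset of codimension $\geq j$ of $G$. Intersecting with $\dim G-n$ general very ample divisors of $G$ and pushing forward to $X$ gives the result.
\end{proof}

\subsection{A counterexample for $c_2^2$}
Let $C$ be an irreducible curve of arithmetic genus $5$ with exactly one node. Let $x',x''$ be the two preimages of the node in the normalization $\widetilde{C}$. Consider a component $A$ of $\Pic(\widetilde{C})$, an abelian fourfold, and a Poincar\'e bundle $\mathcal{P}$ on $A\times\widetilde{C}$. Put
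$$M=\mathcal{P}_{x'}\otimes\mathcal{P}_{x''}^{-1}\in\Pic^0(A).$$
Up to sign, $M$ corresponds to $\mathcal{O}_{\widetilde{C}}(x'-x'')$ under the principal polarization.

\begin{lemm}\label{leM4} If $(\widetilde{C},x',x'')$ is very general, then $c_1(M)^4\neq0$ in $\CH_0(A)$.
\end{lemm}
\begin{proof}
The Jacobian and the class $M$ extend over families of $2$-pointed stable curves of compact type. The condition $c_1(M)^4=0$ defines a countable union of closed subsets of the base, so one example is enough. Take a chain of elliptic curves $(E_i,p_i,q_i)$, $1\leq i\leq4$, with $q_i$ glued to $p_{i+1}$, $x'=p_1$ and $x''=q_4$. Then $A=E_1\times\cdots\times E_4$ and
$$c_1(M)^4=24\,(p_1-q_1)\times\cdots\times(p_4-q_4).$$
Suppose that this vanishes for all choices of the $p_i$. By \cite{bs}, the correspondence $\prod_i(\Delta_{E_i}-E_i\times q_i)$ then acts as zero on $H^{4,0}(A)$. But it acts as the identity.
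\end{proof}

\begin{proof}[Proof of Theorem \ref{theosupp}(ii)]
Consider the pairs $(S,C)$, where $S\subset\PP^5$ is a smooth intersection of three quadrics and $C$ is an irreducible hyperplane section with exactly one node. They form an irreducible variety, since the tangent hyperplanes of a given $S$ are parameterized by a $\PP^2$-bundle over $S$.

This variety dominates the moduli space of irreducible one-nodal curves of arithmetic genus $5$. Indeed, being canonically embedded as an intersection of three quadrics $Q_1,Q_2,Q_3$ in $\PP^4$ is a nonempty open condition on such curves. For general linear forms $l_i$, the quadrics $Q_i+x_5l_i$ then define a smooth surface in $\PP^5$. At the node this holds because the embedding dimension is $2$, and away from $x_5=0$ it follows from Bertini's theorem.

By Lemma \ref{leM4}, if $S$ is very general, then $c_1(M)^4\neq0$ for a very general point $[C]$ of the dual hypersurface $S^\vee\subset B=|\mathcal{O}_S(1)|$.

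Let $X\rightarrow B$ be the moduli space of stable sheaves with Mukai vector $(0,\mathcal{O}_S(1),\chi)$, and let $\iota:\widetilde{C}\rightarrow S$ be the normalization map. For the appropriate component $A$, the family $\mathcal{F}=({\rm id}\times\iota)_*\mathcal{P}$ defines a morphism $u:A\rightarrow X$ with image in the fiber over $[C]$. With $\varpi:A\times S\rightarrow A$ the projection, we have in $K_0(A)$
$$[u^*T_X]=[\mathcal{E}xt^1_\varpi(\mathcal{F},\mathcal{F})]=2-[R\mathcal{H}om_\varpi(\mathcal{F},\mathcal{F})].$$
The fiber product $\widetilde{C}\times_S\widetilde{C}$ is the disjoint union of the diagonal and the two transverse points $(x',x'')$ and $(x'',x')$. By the excess intersection formula, the diagonal contributes the constant $\chi(\mathcal{O}_{\widetilde{C}})-\chi(K_{\widetilde{C}})=-6$ to $[R\mathcal{H}om_\varpi(\mathcal{F},\mathcal{F})]$. The two points contribute $-[M]$ and $-[M^{-1}]$. Thus
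$$[u^*T_X]=8+[M]+[M^{-1}],\qquad u^*c_2(X)^2=c_1(M)^4\neq0.$$
So any closed subset of $B$ over which $c_2(X)^2$ is supported contains the very general point of $S^\vee$. It therefore contains a hypersurface.
\end{proof}

\section{Reduction to a fibration and proof of Theorem \ref{theomain}}\label{secriess}
We use the following results, for $X$ projective hyper-K\"ahler.

\begin{enumerate}
\item[(a)] (Riess \cite{riess}, \cite{riess2}; see \cite[Section 5.2]{voisin}.) If $L$ is isotropic, there are a projective hyper-K\"ahler manifold $X'$ and a graded ring isomorphism $\CH(X)\cong\CH(X')$ which preserves Chern classes and sends $L$ or $-L$ to a nef isotropic class.

\item[(b)] (Engel--Mauri \cite{em}, OpenAI \cite{oaisyz}.) On a compact hyper-K\"ahler manifold, a nontrivial nef isotropic line bundle is semiample and defines a Lagrangian fibration. By \cite{matsuiso}, it follows that a nonzero isotropic class of $\NS(X)$ in the closure of the birational K\"ahler cone defines a Lagrangian fibration on a birational model.

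\item[(c)] (OpenAI \cite{oaibase}; see also \cite{kimnote}.) The normal projective base of a Lagrangian fibration of $X$ is $\PP^n$.

\item[(d)] (Voisin \cite[Theorem 0.4]{voisinlef}.) If $X$ has a Lagrangian fibration, has Picard number $2$, and satisfies the second assertion of (b), then it satisfies the Lefschetz standard conjecture in degree $2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theomain}]
We may assume $L\neq0$. By (a), (b) and (c), we may also assume that $L=f^*\mathcal{O}(1)$ for a Lagrangian fibration $f:X\rightarrow\PP^n$. By Theorem \ref{theofib}, it remains to check the Lefschetz standard conjecture in degree $2$.

If $\rho(X)=2$, this follows from (b) and (d). Otherwise, deform $X$ together with $L$ and an ample class. The fibration deforms as well \cite{matsudef}, and the very general deformation has Picard number $2$. By (b) and (d) this deformation carries a Lefschetz cycle, which specializes to one on $X$.
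\end{proof}

\end{document}
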